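\documentclass{article}
\usepackage[a4paper,left=2.4cm,right=2.4cm,top=2.2cm,bottom=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\rd}{{\RR^d}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\law}[1]{\mathcal L_{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pu}{P^{(u_t)}_\nu}
\newcommand{\Pd}{P^{(u_t)}_{\delta_{x_0}}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\M}{M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of strong existence for degenerate McKean--Vlasov SDEs with coefficients of Nemytskii-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

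\begin{document}
\maketitle

\begin{abstract}
Grube proved that the McKean--Vlasov SDEs associated to porous medium type equations with drift have strong solutions, which are pathwise unique once the time marginal laws are prescribed. We give a short proof of his two main results. For bounded solutions of the Fokker--Planck equation, the required regularity is read off from the equation itself by two convexity arguments, with no reference to the construction of the solution. Pathwise uniqueness then follows from It\^o's formula for the squared distance. A moment condition on the initial datum and a structural condition on the coefficients turn out to be unnecessary. For the Barenblatt solution started at a point, a monotonicity formula of Swart replaces the fractional Sobolev estimates and gives the result in every dimension, not only in dimension one.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 60H10, 35K65, 35Q84.\\
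\textbf{Keywords:} McKean--Vlasov SDE, strong solution, pathwise uniqueness, degenerate Fokker--Planck equation, porous medium equation, Barenblatt solution.

\section{Introduction}

Let $d\geq1$ and $T\in(0,\infty)$. This paper concerns the McKean--Vlasov SDE in $\rd$
\begin{equation}\label{MVSDE}\tag{MVSDE}
\begin{aligned}
\dd X(t)&=E(X(t))\,b\big(u_t(X(t))\big)\,\dd t+\sigma\big(u_t(X(t))\big)\,\dd W(t),\\
\law{X(t)}&=u_t(x)\,\dd x\quad\text{for }t\in(0,T],\qquad \law{X(0)}=\nu .
\end{aligned}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, $\law{X(t)}$ is the law of $X(t)$, and $E:\rd\to\rd$ and $b,\beta:[0,\infty)\to[0,\infty)$ are Borel functions. The scalar diffusion coefficient is
\[
\sigma(r):=\sqrt{2\beta(r)/r}\quad(r>0),\qquad\sigma(0):=0.
\]
The coefficients depend on the law through the value of its density at the current position, that is, they are of Nemytskii-type. The corresponding Fokker--Planck equation is
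\begin{equation}\label{FPE}\tag{FPE}
\partial_tu-\Delta\beta(u)+\divv\big(E\,b(u)u\big)=0,\qquad u|_{t=0}=\nu .
\end{equation}
By a \emph{probability solution} we mean a narrowly continuous curve of probability measures on $[0,T]$ that starts at $\nu$, has densities $u_t$ for $t>0$, and satisfies \eqref{FPE} in the sense of distributions. The model case is the porous medium equation, where $\beta(r)=r^m$ with $m>1$ and $E\equiv0$, $b\equiv0$; see \cite{Vaz07}.

The problem of representing such equations by stochastic processes goes back to McKean \cite{McK66}. Barbu and R\"ockner \cite{BR20,BR21} solved \eqref{FPE} and obtained weak solutions to \eqref{MVSDE} from the superposition principle. Grube \cite{Gru25} proved that these solutions are strong, although $\sigma$ degenerates where the density vanishes. Our aim is a simpler proof of his results. We work under the following conditions, where $m>1$ is fixed.

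\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} $\beta\in C^1([0,\infty))$, $\beta(0)=0$, and for every $K>0$ there are $a_K,C_K>0$ such that $\beta'(r)\geq a_Kr^{m-1}$ and $\beta(r)\leq C_Kr^m$ for $r\in[0,K]$.
\item\label{A2} $E\in L^\infty(\rd;\rd)$, $\divv E\in L^1_{loc}(\rd)$, and for every $R>0$ there is $\iota_R\in L^1(B_R)$ such that
\begin{equation}\label{eq:E}
\langle E(x)-E(y),x-y\rangle\leq\big(\iota_R(x)+\iota_R(y)\big)|x-y|^2\quad\text{for a.e. }(x,y)\in B_R\times B_R .
\end{equation}
\item\label{A3} $b$ is continuous and nonnegative, and for every $K>0$ there is $C_K>0$ such that
\[
r\,|b(r)-b(s)|\leq C_K\big(\beta^{1/2}(r)-\beta^{1/2}(s)\big)\quad\text{for }0\leq s\leq r\leq K .
\]
\end{enumerate}

\begin{remark}
Fix $K>0$. By \ref{A1}, there are $c,C>0$ such that for $0\leq s\leq r\leq K$
\begin{equation}\label{eq:beta}
c\,r^m\leq\beta(r)\leq Cr^m,\qquad r^{m/2}-s^{m/2}\leq C\big(\beta^{1/2}(r)-\beta^{1/2}(s)\big).
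\end{equation}
The second estimate holds because $(\beta^{1/2})'(r)=\beta'(r)/(2\beta^{1/2}(r))\geq c\,r^{m/2-1}$. In particular, if $m\leq4$, then \ref{A3} holds for every locally Lipschitz $b\geq0$, since $r(r-s)\leq r^2-s^2\leq C(r^{m/2}-s^{m/2})$.
\end{remark}

The solution concepts used in the following statements are recalled after the introduction.

\begin{theorem}[main result 1]\label{thm:1}
Let $d\geq1$ and assume \ref{A1}--\ref{A3}. Let $u\in L^\infty((0,T)\times\rd)$ be any probability solution to \eqref{FPE} with initial datum $\nu$. Then \eqref{MVSDE} has a unique $\Pu$-strong solution.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\neq2$ and assume \ref{A1} and \ref{A2}. Suppose in addition that $\beta\in C^2(\RR)$ is strictly increasing, $\divv E\in L^2_{loc}(\rd)$, $(\divv E)^-\in L^\infty(\rd)$ and $0\leq b\in C_b(\RR)\cap C^1(\RR)$. Suppose also that, for some $\zeta\in[0,1]$ with $2\zeta<m$,
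\begin{equation}\label{eq:G}
b\circ(G\circ\beta^{1/2})^{-1}\text{ is locally Lipschitz, where }G(p):=\int_0^p\big(\beta^{-1}(s^2)\big)^{-\zeta}\dd s,\quad p\geq0 .
\end{equation}
Let $\nu$ be a bounded probability density and let $u$ be the solution to \eqref{FPE} constructed in \cite{BR21}. Then, for every $T>0$, \eqref{MVSDE} has a unique $\Pu$-strong solution.
\end{corollary}

Corollary \ref{cor} is the first main result of \cite{Gru25} with two assumptions removed. One is a weighted integrability condition on $\nu$. The other requires either that $r\beta'(r)\leq C_K\beta(r)$ on each $[0,K]$, or that $E\in L^2$, $\divv E\in L^2+L^\infty$ and $\divv E\geq0$. The case $d=1$ of the next theorem is the second main result of \cite{Gru25}.

\begin{theorem}[main result 2]\label{thm:2}
Let $d\geq1$, $m>1$, $x_0\in\rd$, $\beta(r)=r^m$, $E\equiv0$ and $b\equiv0$. Let $u$ be the Barenblatt solution \eqref{BB} with initial datum $\delta_{x_0}$. Then, for every $T>0$, \eqref{MVSDE} has a unique $\Pd$-strong solution.
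\end{theorem}

Before \cite{Gru25}, strong solutions for the porous medium equation had been obtained in dimension one \cite{BCRV96,Gru23}. For Barenblatt marginals and $d\geq2$, it is shown in \cite{BGRR25} that the solution is strong from any positive time on, that is, it is a functional of $W$ and $X(\delta)$ for $\delta>0$. Uniqueness in law from a point is proved in \cite{ABR26}. We have not found strong existence from $t=0$ for $d\geq2$ in the literature. General pathwise uniqueness results for Sobolev coefficients and solutions with controlled densities are given in \cite{RZ10,CJ18,Gru24}. They require regularity of $\sigma(u)$, which is not available here in advance.

As in \cite{Gru25}, we reduce both theorems to pathwise uniqueness by means of the superposition principle and the restricted Yamada--Watanabe theorem. Apart from these two tools, the existence of $u$, and the standard maximal function estimates, the proofs use only textbook analysis and stochastic calculus. The differences from \cite{Gru25} are the following.

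Most of the work in \cite{Gru25} goes into a global entropy inequality modelled on Fehrman and Gess \cite{FG23}, which gives $\nabla\beta^{1/2}(u)\in L^2$. It is carried through each layer of the construction of $u$: a regularised resolvent equation, the resolvent equation, and the implicit Euler scheme. Weighted $L^1$ estimates control the entropy in each limit. However, pathwise uniqueness is a local question, so we need only $\nabla\beta^{1/2}(u)\in L^2_{loc}$ and do not reprove the global inequality. Locally, the entropy of a bounded solution is bounded for trivial reasons, and it suffices to test \eqref{FPE} once, with $\varphi\ln(\beta(u)+\eps)$. This test function is admissible because, with its drift term frozen, \eqref{FPE} is a forced gradient flow in $H^{-1}$. That point of view is due to Brezis (cf.\ \cite{Bre73}), and we prove the one estimate we need in a few lines. The time derivative is handled by the convexity argument of Alt and Luckhaus \cite{AL83}.

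In the probabilistic step we keep a key idea of \cite{Gru25}: the singular factor $1/u$ in the difference quotients of the coefficients cancels against the marginal density. We obtain the relevant bound from an algebraic identity, and then apply It\^o's formula to the squared distance with an exponential weight. This is a standard device, see e.g.\ \cite{FF11}. It replaces the logarithmic functional of \cite{RZ10,Gru25} and the two further regularisations used with it in \cite{Gru25}.

For Theorem \ref{thm:2} no Sobolev estimate is needed. In self-similar variables, the Barenblatt process is the diffusion on the unit ball studied by Swart \cite{Swa02}. He discovered that, after a lift to the hemisphere, the distance between two solutions is nonincreasing. We observe that this contraction is strong enough to reach back to $t=0$.

\medskip
The paper is organised as follows. After fixing notation and solution concepts, we state the restricted Yamada--Watanabe theorem in Section \ref{sec:YW}. Section \ref{sec:1} contains the proofs of Theorem \ref{thm:1} and Corollary \ref{cor}, and Section \ref{sec:2} the proof of Theorem \ref{thm:2}. Appendix \ref{app} records the maximal function estimates.

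\section*{Notation}

$B_R$ is the open ball of radius $R$ about $0$ in $\rd$. Function spaces without a domain refer to $\rd$, and $\iint$ denotes the Lebesgue integral over $(0,T)\times\rd$. On $H^{-1}$ we use the inner product $(f,g)_{-1}:=\langle f,(1-\Delta)^{-1}g\rangle$ and its norm $\|\cdot\|_{-1}$. The brackets $\langle\cdot,\cdot\rangle$ denote both the Euclidean inner product and the pairing of $H^{-1}$ with $H^1$. The positive constants $c,C$ may change from line to line. They never depend on the parameters $h$ and $\eps$.

We fix a jointly Borel version of $u$. The laws $\law{X(t)}$, $t>0$, are absolutely continuous, so neither this choice nor a change of $E$ on a null set affects the solutions of \eqref{MVSDE}. In particular, we take $E$ to be bounded everywhere.

\section*{$\Pu$-solutions to \eqref{MVSDE}}

We use the terminology of \cite{Gru23,Gru25}. Fix a probability solution $u$ with initial datum $\nu$. Then \eqref{MVSDE} is an ordinary SDE together with a constraint on the time marginal laws. A \emph{$\Pu$-weak solution} is a weak solution $(X,W)$ of this SDE, on some stochastic basis $(\Omega,\FF,\PP;(\FF_t))$, which satisfies the constraint. \emph{$\Pu$-pathwise uniqueness} means that two such solutions with the same basis, Brownian motion and initial value are indistinguishable.

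A \emph{$\Pu$-strong solution} is a map $F(x,\mathrm w)$ from initial points and Brownian paths to $C([0,T];\rd)$ with the following properties, where $\PP_W$ is Wiener measure.
\begin{enumerate}[label=(\roman*)]
\item $F$ is measurable for the completion with respect to $\nu\otimes\PP_W$, and $F(x,\cdot)$ is adapted to the $\PP_W$-completed canonical filtration for $\nu$-a.e.\ $x$.
\item $(F(X_0,W),W)$ is a $\Pu$-weak solution with initial value $X_0$ whenever $W$ is an $(\FF_t)$-Brownian motion and $X_0$ is $\FF_0$-measurable with law $\nu$.
\end{enumerate}
It is \emph{unique} if every $\Pu$-weak solution satisfies $X=F(X(0),W)$ a.s.

\section{The restricted Yamada--Watanabe theorem}\label{sec:YW}

The coupling in the classical proof of the Yamada--Watanabe theorem \cite{YW71} preserves the law of each solution, and hence any constraint on its marginals. This leads to the following version.

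\begin{theorem}[{\cite[Theorem 3.3]{Gru23}}]\label{thm:YW}
Let $u$ be a probability solution to \eqref{FPE} with initial datum $\nu$. If \eqref{MVSDE} has a $\Pu$-weak solution and $\Pu$-pathwise uniqueness holds, then it has a unique $\Pu$-strong solution.
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

Section \ref{sec:reg} establishes the regularity of $u$. Sections \ref{sec:weak} and \ref{sec:PU} verify the two hypotheses of Theorem \ref{thm:YW}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Combine Theorems \ref{thm:SP} and \ref{thm:PU} with Theorem \ref{thm:YW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under the stated assumptions, \cite[Theorem 2.2]{BR21} says that the mild solution $u$ is a probability solution which is bounded on $[0,T]\times\rd$ for every $T$. It remains to deduce \ref{A3} from \eqref{eq:G}. Let $0\leq s<r\leq K$, $p:=\beta^{1/2}(r)$ and $p':=\beta^{1/2}(s)$. By \eqref{eq:beta} and $2\zeta<m$, we have $G(p)/p\leq Cp^{-2\zeta/m}\leq Cr^{-\zeta}$. Since $G$ is concave and $G(0)=0$,
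\[
r\,|b(r)-b(s)|\leq Cr\big(G(p)-G(p')\big)\leq Cr\,\frac{G(p)}{p}\,(p-p')\leq CK^{1-\zeta}(p-p').\qedhere
\]
\end{proof}

\subsection{Regularity of bounded solutions to \eqref{FPE}}\label{sec:reg}

For the rest of Section \ref{sec:1}, the assumptions of Theorem \ref{thm:1} are in force and $K:=\|u\|_{L^\infty}$. By narrow continuity, $\nu$ has a density $u_0$, and we may assume $0\leq u_t\leq K$ for all $t\in[0,T]$. Set
\[
w:=\beta(u),\qquad V:=E\,b(u)u .
\]
Since $\int u_t\,\dd x=1$ and $w+|V|\leq Cu$, the functions $u$, $w$ and $|V|$ belong to $L^\infty(0,T;L^2)$. Thus $\partial_tu=\Delta w-\divv V$ holds in $L^\infty(0,T;H^{-2})$.

\begin{lemma}\label{lem:energy}
$\partial_tu\in L^2(0,T;H^{-1})$ and $w\in L^2(0,T;H^1)$.
\end{lemma}

\begin{proof}
Write the equation as
\begin{equation}\label{eq:flow}
\partial_tu+(1-\Delta)w=f,\qquad f:=w-\divv V\in L^2(0,T;H^{-1}).
\end{equation}
Let $j(r):=\int_0^r\beta(s)\,\dd s$ and $J(t):=\int j(u_t)\,\dd x\in[0,\beta(K)]$. Fix $t$. By the usual chain rule in the triple $L^2\subset H^{-1}\subset H^{-2}$ (see \cite[Chapter III, Lemma 1.2]{Tem77}), the map $s\mapsto\|u_s-u_t\|_{-1}^2$ is absolutely continuous. Since $j$ is convex and $j'(u_s)=w_s$, for a.e.\ $s$ we have
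\[
\frac12\frac{\dd}{\dd s}\|u_s-u_t\|_{-1}^2=\int w_s(u_t-u_s)\,\dd x+(f_s,u_s-u_t)_{-1}\leq J(t)-J(s)+\|f_s\|_{-1}\|u_s-u_t\|_{-1}.
\]
Put $s=t+r$, and integrate over $r\in(0,h)$ and $t\in(0,T-h)$, where $0<h<T$. Note that $\int_0^{T-h}(J(t)-J(t+r))\,\dd t\leq\int_0^rJ(t)\,\dd t\leq\beta(K)r$. By the Cauchy--Schwarz inequality, the bounded function
\[
\omega(h):=\Big(\int_0^{T-h}\|u_{t+h}-u_t\|_{-1}^2\,\dd t\Big)^{1/2}
\]
therefore satisfies
\[
\omega(h)^2\leq\beta(K)h^2+2\|f\|_{L^2(0,T;H^{-1})}\int_0^h\omega(r)\,\dd r .
\]
Hence $\bar\omega(h):=\sup_{r\leq h}\omega(r)$ satisfies $\bar\omega(h)^2\leq Ch^2+Ch\,\bar\omega(h)$, which gives $\omega(h)\leq Ch$. So the difference quotients of $u$ in time are bounded in $L^2(0,T;H^{-1})$, and the first claim follows. By \eqref{eq:flow}, $w=(1-\Delta)^{-1}(f-\partial_tu)\in L^2(0,T;H^1)$.
\end{proof}

\begin{theorem}\label{thm:reg}
$\beta^{1/2}(u)\in L^2(0,T;H^1(B_R))$ for every $R>0$.
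\end{theorem}

\begin{proof}
For $s\in[0,\beta(K)]$ let $q(s):=b(\beta^{-1}(s))\,\beta^{-1}(s)$, so that $V=E\,q(w)$. For $\eps\in(0,1]$ define
\[
\ell_\eps(s):=\ln(s+\eps),\quad
\Lambda_\eps(s):=\int_0^s\ell_\eps(\tau)\,\dd\tau,\quad
\Gamma_\eps(s):=\int_0^s\frac{q(\tau)}{\tau+\eps}\,\dd\tau,\quad
\Psi_\eps(r):=\int_0^r\ell_\eps(\beta(\tau))\,\dd\tau .
\]
We have $|\ell_\eps(s)|\leq C+|\ln s|$. By \eqref{eq:beta}, also $0\leq q(s)\leq Cs^{1/m}$ and $|\ell_\eps(\beta(r))|\leq C(1+|\ln r|)$ for $r\leq K$. Consequently,
\begin{equation}\label{eq:unif}
|\Lambda_\eps|+|\Gamma_\eps|+|q\ell_\eps|\leq C\ \text{ on }[0,\beta(K)],\qquad|\Psi_\eps|\leq C\ \text{ on }[0,K].
\end{equation}

Let $0\leq\varphi\in C_c^\infty(\rd)$ with $\varphi=1$ on $B_R$. By Lemma \ref{lem:energy}, $\xi:=\varphi\,\ell_\eps(w)$ belongs to $L^2(0,T;H^1)$ and may be used as a test function:
\[
\int_0^T\langle\partial_tu,\xi\rangle\,\dd t=-\iint\langle\nabla w,\nabla\xi\rangle+\iint\langle V,\nabla\xi\rangle .
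\]
The chain rule gives
\begin{align*}
\langle\nabla w,\nabla\xi\rangle&=\varphi\,\frac{|\nabla w|^2}{w+\eps}+\langle\nabla\Lambda_\eps(w),\nabla\varphi\rangle,\\
\langle V,\nabla\xi\rangle&=\langle\varphi E,\nabla\Gamma_\eps(w)\rangle+(q\ell_\eps)(w)\langle E,\nabla\varphi\rangle .
\end{align*}
We integrate by parts in the terms containing $\Lambda_\eps$ and $\Gamma_\eps$. For the latter this is justified by mollifying $\Gamma_\eps(w_t)\in H^1\cap L^\infty$, because $\varphi E\in L^2$ and $\divv(\varphi E)\in L^1$. We obtain
\begin{equation}\label{eq:entropy}
\iint\varphi\,\frac{|\nabla w|^2}{w+\eps}=-\int_0^T\langle\partial_tu,\xi\rangle\,\dd t+\iint\Big(\Lambda_\eps(w)\Delta\varphi-\Gamma_\eps(w)\divv(\varphi E)+(q\ell_\eps)(w)\langle E,\nabla\varphi\rangle\Big).
\end{equation}
By \eqref{eq:unif}, the last integral is bounded uniformly in $\eps$. For the time term, note that $\Psi_\eps$ is convex and $\xi=\varphi\Psi_\eps'(u)$. Hence
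\[
\int_h^T\!\!\int\frac{u_t-u_{t-h}}{h}\,\xi_t\,\dd x\,\dd t
\geq\frac1h\int_h^T\!\!\int\varphi\,\big(\Psi_\eps(u_t)-\Psi_\eps(u_{t-h})\big)\,\dd x\,\dd t
\geq-2\|\varphi\|_{L^1}\sup_{[0,K]}|\Psi_\eps| .
\]
By Lemma \ref{lem:energy}, the left-hand side converges to $\int_0^T\langle\partial_tu,\xi\rangle\,\dd t$ as $h\to0$. Thus \eqref{eq:entropy} yields $\iint\varphi\,|\nabla\sqrt{w+\eps}|^2\leq C$. Since $\sqrt{w+\eps}\to\sqrt w$ uniformly as $\eps\to0$, the assertion follows by weak compactness.
\end{proof}

\subsection{Ingredient 1: A $\Pu$-weak solution}\label{sec:weak}

We use the superposition principle in the following form.

\begin{theorem}[{\cite[Theorem 2.5]{Tre16}, \cite[Section 2]{BR20}}]\label{thm:SP}
Let $u$ be a probability solution to \eqref{FPE} with initial datum $\nu$ such that $\iint\big(\beta(u)+|E|\,b(u)u\big)<\infty$. Then \eqref{MVSDE} has a $\Pu$-weak solution.
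\end{theorem}

Boundedness of $u$ is not needed for this statement. In our case the integrability condition holds because $w+|V|\leq Cu$.

\subsection{Ingredient 2: $\Pu$-pathwise uniqueness}\label{sec:PU}

We first note that $\sigma$ obeys a bound of the same kind as \ref{A3}. For $0\leq s\leq r\leq K$,
\[
\sqrt r\,\big(\sigma(r)-\sigma(s)\big)=\sqrt2\,\big(\beta^{1/2}(r)-\beta^{1/2}(s)\big)-\sigma(s)\big(\sqrt r-\sqrt s\big),
\]
and $0\leq\sigma(s)(\sqrt r-\sqrt s)\leq Cs^{(m-1)/2}(\sqrt r-\sqrt s)\leq C(r^{m/2}-s^{m/2})$. Together with \eqref{eq:beta} and \ref{A3}, this gives
\begin{equation}\label{eq:coeff}
\sqrt{r\vee s}\;|\sigma(r)-\sigma(s)|+(r\vee s)\,|b(r)-b(s)|\leq C\big|\beta^{1/2}(r)-\beta^{1/2}(s)\big|,\qquad r,s\in[0,K].
\end{equation}

\begin{theorem}\label{thm:PU}
Under the assumptions of Theorem \ref{thm:1}, $\Pu$-pathwise uniqueness holds for \eqref{MVSDE}.
\end{theorem}

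\begin{proof}
Fix $R>0$ and $\chi\in C_c^\infty(\rd)$ with $\chi=1$ on $B_R$. Let $v:=\beta^{1/2}(u)$ and $g_t:=\M|\nabla(\chi v_t)|$. By Theorem \ref{thm:reg} and Lemma \ref{lem:max}, $g$ is a function in $L^2((0,T)\times\rd)$, which we take to be Borel, and for a.e.\ $t$ there is a null set $N_t$ such that
\begin{equation}\label{eq:lusin}
|v_t(x)-v_t(y)|\leq C\big(g_t(x)+g_t(y)\big)|x-y|\qquad\text{for all }x,y\in B_R\setminus N_t .
\end{equation}
We may assume that $\iota_R$ is Borel and nonnegative. Averaging \eqref{eq:E} over small balls about $x$ and $y$ shows that it holds whenever both are Lebesgue points of $E$ and $\iota_R$. We add all other points of $B_R$ to $N_t$.

Write $\mathbf b_t:=E\,b(u_t)$. Let $x,y\in B_R\setminus N_t$ with $u_t(x),u_t(y)>0$. We decompose
\[
\mathbf b_t(x)-\mathbf b_t(y)=b(u_t(x))\big(E(x)-E(y)\big)+\big(b(u_t(x))-b(u_t(y))\big)E(y).
\]
Using $b\geq0$, \eqref{eq:E}, \eqref{eq:coeff} and \eqref{eq:lusin}, we get
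\begin{equation}\label{eq:onesided}
\begin{aligned}
2\langle\mathbf b_t(x)&-\mathbf b_t(y),x-y\rangle+d\,\big|\sigma(u_t(x))-\sigma(u_t(y))\big|^2\\
&\leq C\Big(\iota_R(x)+\iota_R(y)+\frac{g_t(x)+g_t(y)+(g_t(x)+g_t(y))^2}{u_t(x)\vee u_t(y)}\Big)|x-y|^2\\
&\leq\big(\lambda_t(x)+\lambda_t(y)\big)|x-y|^2,
\end{aligned}
\end{equation}
where $\lambda_t:=C\big(\iota_R+(1+g_t^2)/u_t\big)$ on $B_R\cap\{u_t>0\}$ and $\lambda_t:=0$ elsewhere.

Let $(X,W)$ and $(Y,W)$ be $\Pu$-weak solutions on the same basis with $X(0)=Y(0)$. Set
\[
Z:=X-Y,\qquad\tau_R:=\inf\{t:|X(t)|\vee|Y(t)|\geq R\}\wedge T,\qquad A(t):=\int_0^t\big(\lambda_s(X(s))+\lambda_s(Y(s))\big)\,\dd s .
\]
Both $X(t)$ and $Y(t)$ have density $u_t$. This has two consequences. First,
\[
\EE A(T)=2\iint\lambda u\leq C\int_0^T\!\!\int_{B_R}\big(K\iota_R+1+g^2\big)\,\dd x\,\dd t<\infty .
\]
Second, for a.e.\ $t$, both variables a.s.\ avoid $N_t\cup\{u_t=0\}$. By Fubini's theorem, \eqref{eq:onesided} holds with $(x,y)=(X(t),Y(t))$ for $\dd t\otimes\PP$-a.e.\ point of $\{t<\tau_R\}$. It\^o's formula now gives
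\[
0\leq e^{-A(t\wedge\tau_R)}|Z(t\wedge\tau_R)|^2\leq2\int_0^{t\wedge\tau_R}e^{-A(s)}\big(\sigma(u_s(X(s)))-\sigma(u_s(Y(s)))\big)\langle Z(s),\dd W(s)\rangle .
\]
The right-hand side is a nonnegative continuous local martingale starting at $0$, so it vanishes. As $A(T)<\infty$ a.s., we conclude that $Z=0$ on $[0,\tau_R]$ a.s. Let $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

By translation we may assume $x_0=0$. We recall the Barenblatt solution in Section \ref{sec:BB} and then verify the two hypotheses of Theorem \ref{thm:YW}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Combine Section \ref{sec:BBweak} and Theorem \ref{thm:BBPU} with Theorem \ref{thm:YW}.
\end{proof}

\subsection{The Barenblatt solution}\label{sec:BB}

The Barenblatt solution is the probability solution of $\partial_tu=\Delta u^m$, $u|_{t=0}=\delta_0$, given by
\begin{equation}\label{BB}\tag{BB}
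u_t(x)=t^{-d\gamma}\big(C_0-kt^{-2\gamma}|x|^2\big)_+^{1/(m-1)},\qquad\gamma:=\frac1{d(m-1)+2},\qquad k:=\frac{m-1}{2m}\,\gamma,
\end{equation}
where $C_0$ normalises the mass; see \cite{Vaz07}. Set
\[
\rho(t):=\sqrt{C_0/k}\;t^{\gamma},\qquad\kappa(t):=\frac{2k}{t},\qquad\theta:=\frac\gamma k=\frac{2m}{m-1}>1 .
\]
Since $d\gamma(m-1)+2\gamma=1$, we have
\begin{equation}\label{eq:sigmaBB}
\sigma(u_t(x))^2=2u_t(x)^{m-1}=\kappa(t)\big(\rho(t)^2-|x|^2\big)_+,\qquad(\rho^2)'=\theta\kappa\rho^2 .
\end{equation}

\subsection{Ingredient 1: A $\Pd$-weak solution}\label{sec:BBweak}

By \eqref{eq:sigmaBB}, $\int u_t^m\,\dd x\leq\|u_t\|_{L^\infty}^{m-1}=Ct^{2\gamma-1}$, which is integrable on $(0,T)$. Hence Theorem \ref{thm:SP} provides a weak solution with the prescribed marginals.

\subsection{Ingredient 2: $\Pd$-pathwise uniqueness}

In the time variable $k\ln t$, the process $X/\rho$ solves the equation $\dd\xi=-\theta\xi\,\dd t+\sqrt{2(1-|\xi|^2)}\,\dd W$ of \cite{Swa02}. The computation below is Swart's, written in the original variables.

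\begin{theorem}\label{thm:BBPU}
Under the assumptions of Theorem \ref{thm:2}, $\Pd$-pathwise uniqueness holds for \eqref{MVSDE}.
\end{theorem}

\begin{proof}
Let $(X,W)$ and $(Y,W)$ be two $\Pd$-weak solutions on the same basis. By \eqref{BB} and continuity of paths, a.s.\ $|X(t)|\vee|Y(t)|\leq\rho(t)$ for all $t$. Put
\[
S:=\sqrt{\rho^2-|X|^2},\qquad\tilde S:=\sqrt{\rho^2-|Y|^2},
\]
so that $(X,S)$ and $(Y,\tilde S)$ lie on the sphere of radius $\rho$ in $\RR^{d+1}$. We work on $[t_0,T]$ for some $t_0>0$. By \eqref{eq:sigmaBB}, $\dd X=\sqrt\kappa\,S\,\dd W$ and
\[
\dd(S^2)=\kappa\,(\theta\rho^2-d\,S^2)\,\dd t-2\sqrt\kappa\,S\,\langle X,\dd W\rangle .
\]
Hence $S_\eps:=\sqrt{S^2+\eps}$ satisfies
\[
\dd S_\eps=\frac{\kappa}{2S_\eps}\Big(\theta\rho^2-d\,S^2-\frac{S^2}{S_\eps^2}|X|^2\Big)\dd t-\sqrt\kappa\,\frac S{S_\eps}\,\langle X,\dd W\rangle .
\]
The drift is bounded in absolute value by $C/S$. Moreover, $\EE\int_{t_0}^TS^{-1}\,\dd t<\infty$, because $u$ is bounded for $t\geq t_0$ and $(1-|x|^2)^{-1/2}$ is integrable on $B_1$. Let $\eps\to0$, using dominated convergence in both integrals. With $|X|^2=\rho^2-S^2$ we obtain
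\[
\dd S=\frac\kappa2\Big(\frac{(\theta-1)\rho^2}{S}-(d-1)S\Big)\dd t-\sqrt\kappa\,\langle X,\dd W\rangle .
\]
The same holds for $(Y,\tilde S)$. Therefore $Z:=X-Y$ and $U:=S-\tilde S$ satisfy
\[
\dd Z=\sqrt\kappa\,U\,\dd W,\qquad\dd U=-\frac\kappa2\Big(\frac{(\theta-1)\rho^2}{S\tilde S}+d-1\Big)U\,\dd t-\sqrt\kappa\,\langle Z,\dd W\rangle .
\]
In It\^o's formula for $D:=|Z|^2+U^2$ the stochastic integrals cancel, and
\[
\dd D=\kappa\Big(D-\frac{(\theta-1)\rho^2}{S\tilde S}\,U^2\Big)\dd t\leq\frac{2k}{t}\,D\,\dd t .
\]
Thus $t^{-2k}D(t)$ is a.s.\ nonincreasing on $[t_0,T]$. Since $D\leq4\rho^2$ and $\gamma>k$, for each $t\in(0,T]$
\[
t^{-2k}D(t)\leq4\,t_0^{-2k}\rho(t_0)^2=\frac{4C_0}{k}\,t_0^{2(\gamma-k)}\longrightarrow0\qquad\text{as }t_0\downarrow0 .
\]
Hence $X$ and $Y$ are indistinguishable.
\end{proof}

\begin{remark}
For $d=1$, the case treated in \cite{Gru25}, there is an even shorter argument. By \eqref{eq:sigmaBB},
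\[
|\sigma(u_t(x))-\sigma(u_t(y))|^2\leq2\kappa(t)\rho(t)\,|x-y| .
\]
So the classical estimate of Yamada and Watanabe \cite{YW71} for $\frac12$-H\"older coefficients applies on $[t_0,T]$. It gives $\EE|Z(t)|\leq\EE|Z(t_0)|\leq2\rho(t_0)$, which tends to $0$ as $t_0\downarrow0$.
\end{remark}

\appendix
\section{A Lipschitz-type estimate}\label{app}

For $f\in L^1_{loc}(\rd)$, the Hardy--Littlewood maximal function is
\[
\M f(x):=\sup_{r>0}\frac1{|B_r|}\int_{x+B_r}|f(y)|\,\dd y .
\]
The supremum may be restricted to rational $r$, so $\M$ preserves joint measurability in a parameter. The following facts are standard; see \cite{Haj96} or \cite[Lemmas A.2 and A.3]{CD08}.

\begin{lemma}\label{lem:max}
There is a constant $C_d$ with the following property. For every $f\in H^1(\rd)$, we have $\|\M|\nabla f|\|_{L^2}\leq C_d\|\nabla f\|_{L^2}$, and there is a null set $N$ such that
\[
|f(x)-f(y)|\leq C_d\big(\M|\nabla f|(x)+\M|\nabla f|(y)\big)|x-y|\qquad\text{for all }x,y\in\rd\setminus N .
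\]
\end{lemma}

\end{document}
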